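\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Stable and Gaussian Corrections to the Non-Gaussian Limit for Higher Dimensional STIT Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stationary iteration stable (STIT) tessellations of $\R^d$, $d\geq3$, are observed in a growing window $RW$. In the isotropic case, Schreiber and Th\"ale showed that the cumulative intrinsic volumes of the maximal polytopes fluctuate like $R^{d-1}$ times a single non-Gaussian random variable. Their limit theorem is extended, with an optimal error term, to every directional distribution and every cell functional of polynomial growth. For $d\geq4$ the error, divided by $R^{d(d-1)/(d+1)}$, always converges to a stable process of index $(d+1)/(d-1)$, which can be non-zero precisely if the directional distribution has an atom. For sufficiently regular directional distributions of dimension $\delta$, and apart from finitely many values of $\delta$, the index becomes $(d+1+\delta)/(d-1)$, until the error turns Gaussian at $\delta=d-3$.
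\end{abstract}

\section{Introduction}

Iteration stable (STIT) tessellations were introduced by Nagel and Weiss \cite{NW}. They arise from a process of cell division in a convex window $W\subset\R^d$, in which every cell waits for an exponential time and is then cut by a random hyperplane. The pieces of hyperplanes inserted in this way are the maximal polytopes. Apart from time, the only parameter is the distribution $\cR$ of the normals of the cuts. The uniform distribution gives the isotropic model, and cuts orthogonal to the coordinate axes give the Mondrian process \cite{RT}.

Schreiber and Th\"ale \cite[Thm.~3]{ST} studied the isotropic model in the windows $RW$ for $d\geq3$. They proved that the cumulative intrinsic volumes of the maximal polytopes, centred and divided by $R^{d-1}$, converge as processes in time to deterministic multiples of one non-Gaussian random variable. They left open the fluctuations of lower order. The closest later results concern the total surface area, for which \cite{STS} gives variance formulas and \cite{STL} gives limit theorems, including a Gaussian limit at the scale $R^{d/2}$ for the increments after a positive time. Variance bounds for more general additive functionals are due to Mart\'inez and Nagel \cite{MN}.

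Our aim is to find the error in the theorem of Schreiber and Th\"ale, and to do so without isotropy and without the additivity of intrinsic volumes. Let $\bar X_R$ be the centred sum, over all cells in a polytopal window $RW$, of a translation-invariant functional of polynomial growth. Suppose that $\cR$ gives mass $O(r^\delta)$ to balls of radius $r$. This is no restriction if $\delta=0$, and the isotropic model has $\delta=d-1$. Put
\begin{equation}\label{ab}
\alpha:=\frac{d+1+\delta}{d-1},\qquad \beta:=\frac d\alpha=\frac{d(d-1)}{d+1+\delta}.
\end{equation}
We construct random coefficients $\xi_k$, which do not depend on $R$, such that
\[
\bar X_R=\sum_{\max(\beta,d/2)<k<d}R^k\xi_k+\cE_R,
\]
and we show that the error $\cE_R$ has a phase transition at $\delta=d-3$. Above this value it is Gaussian and of order $R^{d/2}$, with a factor $\sqrt{\log R}$ in even dimensions. Below it the error is of order $R^\beta$, this order is attained, and under a regularity condition $\cE_R/R^\beta$ has an $\alpha$-stable limit. For $\delta\leq d-3$ we exclude the finitely many values for which $\beta$ is an integer. Neither this exception nor the regularity condition affects $\delta=0$, so that we obtain a second-order limit theorem for \emph{every} stationary STIT tessellation in dimension $d\geq3$. For intrinsic volumes, the Gaussian conclusion holds whatever $\cR$ is.

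The use of martingales for STIT tessellations is due to Schreiber and Th\"ale \cite{ST,STG}. Expansions into martingale limits with a Gaussian remainder are known for urns and branching processes \cite{Mu,IKM,DH}, see also \cite{JN} for fragmentations, and our Gaussian case follows that pattern. Such results start from an expansion of the mean semigroup. Here this expansion is the main difficulty. Its coefficients and its remainder become large when a cut runs close to an existing facet, and these thin cuts produce the stable laws.

Section \ref{sec2} collects the basic properties of the model and the martingale tools. In Section \ref{sec3} we expand the mean effect of a single cut and estimate the remainder. Section \ref{sec4} deals with thin cuts. The limit theorems and their optimality are the subject of Section \ref{sec5}.

\section{STIT Tessellations and Cell Functionals}\label{sec2}

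\subsection{Construction and Poisson Cells}

Throughout, $d\geq3$, $B$ is the unit ball and $V_j$ is the $j$-th intrinsic volume. The window $W$ is a convex polytope with interior points. Let $\cR$ be an even probability measure on the unit sphere whose support spans $\R^d$. Let $\Lambda$ be the image of $\cR(du)\,dh$, $h\in\R$, under $(u,h)\mapsto\{x:\langle x,u\rangle=h\}$, and write $[c]$ for the set of hyperplanes hitting $c$. The process $Y(s,W)$, $s\geq0$, starts from the single cell $W$. Independently of the others, each cell $c$ is split by $H\in[c]$ at rate $\Lambda(dH)$ into two cells $c^+$ and $c^-$, which creates the maximal polytope $c\cap H$. We identify $Y(s):=Y(s,W)$ with its set of cells and denote the natural filtration by $(\cF_s)$. The number of cells is dominated by a Yule process and so has all moments.

For a $d$-dimensional polytope $c$ with $N(c)$ facets put $\omega(c):=N(c)+\diam c$. A measurable, translation-invariant function $\phi$ of such polytopes is \emph{tame} if $|\phi|\leq C\omega^C$ for some $C$. We set $\phi(\emptyset):=0$. Examples are the intrinsic volumes, their positive powers, face numbers and all bounded functions of size and shape. We study
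\[
X^\phi_R(t):=\sum_{c\in Y(Rt)}\phi(Rc),\qquad \bar X_R^\phi(t):=X_R^\phi(t)-\E X_R^\phi(t).
\]
By the homogeneity of $\Lambda$, the process $(R\,Y(Rt,W))_{t\geq0}$ has the law of $(Y(t,RW))_{t\geq0}$. Thus $X_R^\phi$ is the cell sum in the window $RW$, realized for all $R\geq1$ on one probability space. We let $t$ range over an arbitrary interval $[t_0,t_1]$ with $0<t_0\leq1\leq t_1$. Constants $C$ may change from line to line and may depend on $d,\cR,W,\phi,t_0,t_1$ and on the exponents involved.

Put $D\phi(c,H):=\phi(c^+)+\phi(c^-)-\phi(c)$ if $H$ hits the interior of $c$, and $D\phi(c,H):=0$ otherwise. Further, let
\[
L\phi(c):=\int_{[c]}D\phi(c,H)\,\Lambda(dH),\qquad P_t\phi(c):=\E\sum_{c'\in Y(t,c)}\phi(c'),
\]
so that $\partial_tP_t\phi=P_tL\phi$ by Dynkin's formula. By \cite[Thm.~1]{STG}, the mean of a sum over the cells of $Y(t,c)$ is the same as for the tessellation induced in $c$ by a Poisson hyperplane process with intensity measure $t\Lambda$. As $n$ hyperplanes produce at most $(n+1)^d$ cells, $P_t\phi$ is tame, uniformly for $0\leq t\leq t_1$. Clearly $L\phi$ is tame, too. Let $\nu_t$ be the cell density of the Poisson tessellation times the law of its typical cell, with centroid at the origin. Campbell's theorem gives
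\begin{equation}\label{campbell}
P_t\phi(c)=\int\int_{\R^d}\phi(Z\cap(c-x))\,dx\,\nu_t(dZ).
\end{equation}

For the Poisson tessellation of $\R^d$ with intensity measure $\Lambda$ we have
\begin{equation}\label{moments}
\E\sum_{c:\,c\cap B\neq\emptyset}\omega(c)^n<\infty,\qquad n\in\N.
\end{equation}
Indeed, since the support of $\cR$ spans $\R^d$, outside an event of probability $Ce^{-r/C}$ some $2d$ hyperplanes of the process bound a polytope between $B$ and $rB$. The sum is then polynomially bounded in $r$ and in the number of hyperplanes hitting $rB$. Now sum over $r\in\N$, using the Cauchy--Schwarz inequality. In particular, $\omega$ has all moments under $\nu_t$.

For a function $K(c,H)$, $p\geq1$ and $\hat s:=\max(1,s)$ we define
\[
\|K\|_{p,s}^p:=\hat s^{\,1-d}\,\E\sum_{c\in Y(s)}\int_{[c]}|K(c,H)|^p\,\Lambda(dH).
\]
For $s\leq1$ we have $\|K\|_{p,s}\leq C\|K\|_{p,1}$, because the corresponding Poisson laws on $[W]$ have a relative density at most $e^{\Lambda([W])}$. Covering $W$ by $C\hat s^{\,d}$ balls of radius $1/\hat s$, we get from (\ref{moments}) that
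\begin{equation}\label{omega}
\E\sum_{c\in Y(s)}\omega(\hat sc)^n\leq C\hat s^{\,d}\qquad\text{and}\qquad\|\omega(\hat sc)^n\|_{p,s}\leq C.
\end{equation}
In particular $\|\cdot\|_{p,s}\leq C\|\cdot\|_{q,s}$ for $p\leq q$.

\subsection{Martingales of Cuts}

For a kernel $K(s,c,H)$ put
\[
A_r(K):=\int_0^r\sum_{c\in Y(s)}\int_{[c]}K(s,c,H)\,\Lambda(dH)\,ds,\qquad I_r(K):=\sum K(s,c,H)-A_r(K),
\]
where the last sum runs over all splits of a cell $c$ by a hyperplane $H$ at a time $s\leq r$. We omit $r$ if $r=\infty$. The process $I_r(K)$ is a compensated sum of jumps. For $1\leq p\leq2$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\E\sup_r|I_r(K)|^p\leq C\,\E A(|K|^p)=C\int_0^\infty\hat s^{\,d-1}\|K(s)\|_{p,s}^p\,ds,
\end{equation}
and $I(K)$ exists almost surely and in $L^p$ if this is finite. The martingale $\E(X_R^\phi(t)|\cF_s)=\sum_{c\in Y(s)}P_{t-s/R}\phi(Rc)$, $s\leq Rt$, has finite variation. It is therefore the compensated sum of its jumps, that is,
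\begin{equation}\label{repr}
\bar X^\phi_R(t)=I\big(\one\{s\leq Rt\}\,DP_{t-s/R}\phi(Rc,RH)\big).
\end{equation}
All our limit laws come from the following standard criterion, cf.\ \cite[Chap.~VIII]{JS}. Put $f_0(y):=e^{iy}-1-iy$.

\begin{proposition}\label{crit}
Let $K_R$ be kernels for which (\ref{bdg}) is finite. Suppose that $\E A_r(|K_R|)\to0$ for every $r<\infty$ and that $A(f_0(K_R))\to\Psi\in\mathbb C$ in probability. Then $\E\,\zeta e^{iI(K_R)}\to e^\Psi\,\E\zeta$ for every bounded $\cF_\infty$-measurable $\zeta$. Both hypotheses hold with $\Psi=-v/2$ if $A(K_R^2)\to v\in\R$ in probability and $\E A(|K_R|^q)\to0$ for some $q>2$.
\end{proposition}
\paragraph{Proof:} By It\^o's formula, $\exp(iI_r(K_R)-A_r(f_0(K_R)))$ is a local martingale. Its modulus is continuous and non-decreasing. Stop it when the modulus reaches $e^{1-\operatorname{Re}\Psi}$, which happens with probability tending to zero. The stopped martingale is bounded and, for fixed $r$, tends to $1$ in probability. This proves the claim for $\cF_r$-measurable $\zeta$, and general $\zeta$ follow by approximation. The last assertion follows from Taylor's formula and H\"older's inequality.\hfill$\Box$

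\subsection{A Law of Large Numbers}

\begin{proposition}\label{lln}
Let $\phi$ be measurable and translation invariant, and suppose that $\sup_{s\geq1}s^{-d}\E\sum_{c\in Y(s)}|\phi(sc)|^q<\infty$ for some $q>1$, as is the case for tame $\phi$. Then, for each $t>0$, we have $R^{-d}X_R^\phi(t)\to V_d(W)\int\phi\,d\nu_t$ in $L^1$.
\end{proposition}
\paragraph{Proof:} By truncation we may assume that $\phi$ is bounded. The means converge by (\ref{campbell}). Only Poisson cells hitting $c\cap H$ contribute to $DP_{t'}\phi(c,H)$, whence $|DP_{t'}\phi(c,H)|\leq C(1+\diam c)^{d-1}$ for $t'\leq t$. By (\ref{omega})--(\ref{repr}) the variance of $X_R^\phi(t)$ is at most $C\int_0^{Rt}\hat s^{\,d-1}(R/\hat s)^{2d-2}ds=O(R^{2d-2})$.\hfill$\Box$

\section{The Mean Effect of a Single Cut}\label{sec3}

In view of (\ref{repr}) we need to expand $DP_t\phi(Rc,RH)$ in powers of $R$, for tame $\phi$. We do this first for a fixed pair $(c,H)$ and then in the norms $\|\cdot\|_{p,s}$.

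\subsection{Exact Expansion}

Write $y_i(x)=h_i-\langle x,u_i\rangle$ with unit vectors $u_i$, where $H=\{y_0=0\}$ and $c=\{y_1\geq0,\ldots,y_{N(c)}\geq0\}$. Fix a polytope $Z\ni0$ and put $\rho:=\omega(Z)$, so that $Z\subset\rho B$. By (\ref{campbell}),
\begin{equation}\label{g}
DP_t\phi(Rc,RH)=R^d\!\int g(\rho/R)\,\nu_t(dZ),\quad g(\eps):=\int_{\R^d}D\phi\Big(Z\cap\tfrac\rho\eps(c-x),\tfrac\rho\eps(H-x)\Big)dx.
\end{equation}
The last integrand is bounded by $M:=C(\rho N(c))^C$. It vanishes unless $x\in c+\eps B$ and $|y_0(x)|\leq\eps$. Hence
\begin{equation}\label{gtriv}
|g(\eps)|\leq CM\eps(\diam c+\eps)^{d-1}.
\end{equation}
We split the domain according to the set $J=\{i:|y_i(x)|\leq\eps\}\ni0$ and write $g=\sum_Jg_J$. The half-spaces with $i\notin J$ do not cut $Z$, so the integrand of $g_J$ depends only on $(y_i(x)/\eps)_{i\in J}$.

For a tuple $\bi=(i_1,i_2,\ldots)$ let $y_\bi:=(y_{i_1},y_{i_2},\ldots)$, and let $\nabla_q\leq1$ be the $q$-volume of the parallelepiped spanned by $u_{i_1},\ldots,u_{i_q}$. Suppose that the hyperplanes $\{y_i=0\}$, $i\in J$, have a common point. Choose $\bi=(i_1,\ldots,i_j)$ in $J$, with $i_1=0$, whose normals are a basis of the span of $\{u_i:i\in J\}$. Then every $y_i$, $i\in J$, is a linear function of $y_\bi$, and Fubini's theorem gives
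\begin{equation}\label{gJ}
g_J(\eps)=\frac{\eps^j}{\nabla_j}\int_{[-1,1]^j}\Phi_J(z)V_{d-j}(Q_\bi(\eps))\,dz,\quad Q_\bi(\eps):=\{y_\bi=\eps z,\ y_i\geq\eps\text{ for }i\notin J\}.
\end{equation}
Here $\Phi_J$ does not depend on $\eps$, $|\Phi_J|\leq M$, and $Q_\bi(\eps)\subset c+\eps B$ whenever $\Phi_J(z)\neq0$. Only such $z$ are considered below. For local functionals of polytopes, polynomial formulas for translative integrals are given in \cite{Weil}. For small $\eps$ no such structure is needed.

\begin{proposition}\label{poly}
For every polytope $c$ there are $\eps_c,C_c>0$ with the following property. If all vertices of $c$ have distance at least $\varsigma\in(0,1]$ from $H$, then $g(\eps)=\sum_{l=1}^dg_l\eps^l$ for $0<\eps\leq\varsigma\eps_c$, where $|g_l|\leq C_cM\varsigma^{1-l}$.
\end{proposition}
\paragraph{Proof:} Let $x\in c+\eps B$ with $\eps\leq\varsigma\eps_c$ and $\eps_c$ small. Write the point of $c$ nearest to $x$ as a convex combination of vertices. This shows that the facets with $|y_i(x)|\leq\eps$ meet in a non-empty face $G$ of $c$, with $\dist(x,G)\leq C_c\eps$. If $H$ misses $G$, then $|y_0|\geq\varsigma$ on $G$ and so $|y_0(x)|>\eps$. In either case the hyperplanes with $|y_i(x)|\leq\eps$ have a common point $x_0$.

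Thus (\ref{gJ}) applies to every $J$ that contributes. Moreover, the polyhedron $\{(x,\eps):x\in Q_\bi(\eps)\}$ has no vertex with $0<\eps\leq\varsigma\eps_c$, since the constraints active at $(x,\eps)$ also hold with equality at $(x_0,0)$. Between any two levels in this range its sections are therefore Minkowski combinations of the two extreme ones. So their volume is a polynomial of degree at most $d-j$. The bound on $g_l$ follows from (\ref{gtriv}) by interpolation.\hfill$\Box$

\medskip
If $H$ contains no vertex of $c$, put $\psi_k(c,H)=\psi_k^{\phi,t}(c,H):=\int\rho^{d-k}g_{d-k}\,\nu_t(dZ)$. Since $\rho$ has all moments,
\[
DP_t\phi(Rc,RH)=\sum_{k=0}^{d-1}R^k\psi_k(c,H)+o(1),\qquad R\to\infty,
\]
uniformly in $t\in[t_0,t_1]$. Consequently $\psi_k$ is translation invariant, homogeneous of degree $k$ and linear in $\phi$, and
\begin{equation}\label{psit}
\psi_k^{\phi,t}-\psi_k^{\phi,t_0}=\int_{t_0}^t\psi_k^{L\phi,t'}\,dt'.
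\end{equation}

\subsection{Moment Estimates}\label{sec32}

From now on $\delta\in[0,d-1]$ is a number with
\begin{equation}\tag{F}
\cR(u+rB)\leq Cr^\delta\qquad\text{for all }u\text{ and all }r>0,
\end{equation}
and $\alpha,\beta$ are given by (\ref{ab}). Until the end of Section \ref{sec4} we assume $\beta\notin\N$. Put
\[
m:=d-\lceil\beta\rceil\in\{1,\ldots,d-2\},\qquad\beta_p:=d-1-\frac{1+\delta}p,
\]
and note that $\beta_\alpha=\beta$. We call $p>1$ \emph{close to $\alpha$} if both $\beta_p$ and $d/p$ lie strictly between $\lfloor\beta\rfloor$ and $\lceil\beta\rceil$. For such $p$,
\[
\tau:=1+\delta-p(m-1)=p(d-m-\beta_p)\in(0,p).
\]
We begin with an estimate that involves directions only.

\begin{proposition}\label{angle}
Let $p$ be close to $\alpha$. Among the unit vectors $u_1,\ldots,u_{m+1}$, let $u_1$ and possibly some others be independent with law $\cR$, and let the rest be fixed and linearly independent. Let $\nabla_q$ refer to $u_1,\ldots,u_q$. Then $\nabla_m>0$ almost surely, and there is $\iota>0$ such that
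\[
\Theta_\eta:=(\nabla_1\cdots\nabla_m)^{-p}\min(\nabla_m,\eta)\min(1,\eta/\nabla_{m+1})^{p-1}
\]
satisfies $\E\Theta_\eta\leq C\eta^\tau$ and $\E\,\Theta_\eta\one\{\nabla_2>b\eta\}\leq Cb^{-\iota}\eta^\tau$ for $0<\eta\leq1\leq b$.
\end{proposition}
\paragraph{Proof:} If $m=1$, then $p-1>\delta$ and $\mathbb P(\nabla_2\leq r)\leq Cr^\delta$, and we sum over dyadic ranges of $\nabla_2$.

Let $m\geq2$. Consider subspaces $E_2\subset\ldots\subset E_n$ with $\dim E_q\leq q-1$, and put $d_q(u):=\dist(u,E_q)$. For $1\geq r_2\geq\ldots\geq r_n$ we claim that
\begin{equation}\label{cover}
\cR(d_q\leq r_q\text{ for all }q)\leq Cr_n^{\delta-n+2}\,r_2\cdots r_{n-1}.
\end{equation}
In suitable orthonormal coordinates, the $r_n$-neighbourhood of this set lies in a centred box with sides of order $1,r_2,\ldots,r_{n-1},r_n,\ldots,r_n$. Its spherical measure is at most $C$ times the volume of the box. So the set is covered by $C\prod_{q=2}^{n-1}(r_q/r_n)$ balls of radius $r_n$, and (F) gives (\ref{cover}). As $\delta>m-2$, it follows that $\cR$ does not charge subspaces of dimension $m-1$. Hence $\nabla_m>0$ almost surely.

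Take $0<\iota<\min(p-1,\tau,p-\tau)$ and $\tau'=\tau\pm\iota$. Put $n:=m$ if $\tau'\leq1$ and $n:=m+1$ otherwise. The product of the two minima in $\Theta_\eta$ is at most $\eta^{\tau'}\nabla_n^{1-\tau'}$, so that
\[
\Theta_\eta\leq\eta^{\tau'}\prod_{q=2}^n\nabla_q^{-p_q},\qquad p_q=p\ \ (q<n),\quad p_n>0,\quad\sum_{q=2}^np_q=\delta+\tau'-\tau.
\]
For dyadic $\theta\leq1$, a dyadic decomposition and (\ref{cover}) give
\begin{equation}\label{onevec}
\int_{\theta/2<d_2\leq\theta}\prod_{q=2}^nd_q^{-p_q}\,d\cR\leq C\sum_{\theta=r_2\geq\ldots\geq r_n}r_n^{\tau-\tau'+(n-2)(p-1)}\prod_{q=2}^{n-1}r_q^{1-p}\leq C\theta^{\tau-\tau'}.
\end{equation}
For $n=2$ this is immediate. For $n\geq3$ the set $\{d_n=0\}$ is null because $\delta-n+2>p_n$. Summation over $r_3,\ldots,r_{n-1}$ then leaves $C\theta^{1-p}\sum_{r_n\leq\theta}r_n^{\tau-\tau'+p-1}$, where the exponent of $r_n$ is positive.

For a random vector $u_l$ and $q\geq l$, let $E_{l,q}$ be spanned by the fixed vectors of index at most $q$ and the random vectors of index less than $l$. For $q<l$ put $E_{l,q}:=\{0\}$. Then $\nabla_q\geq C^{-1}\prod_l\dist(u_l,E_{l,q})$, the product running over the random vectors. For one $l$ we have $\dist(u_l,E_{l,2})=\nabla_2$, and for all others this distance is $1$. Integrate out the random vectors in decreasing order of their index, using (\ref{onevec}) with the given $\theta$ for that one $l$ and with $\theta=1$ for the others. This gives
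\[
\E\,\Theta_\eta\one\{\theta/2<\nabla_2\leq\theta\}\leq C\eta^\tau\min(\eta/\theta,\theta/\eta)^\iota,
\]
and summation over $\theta$ completes the proof.\hfill$\Box$

\medskip
The next proposition is the key estimate. Define the remainder
\[
r_R(c,H)=r_R^{\phi,t}(c,H):=DP_t\phi(Rc,RH)-\sum_{\beta<k<d}R^k\psi_k(c,H).
\]
Given $s$ and $R$, we call $(c,H)$ \emph{$b$-thin} if there are a facet $i$ of $c$ and a point $x\in c$ such that $|y_0(x)|,|y_i(x)|\leq b/R$ and the sine of the angle between $u_0$ and $u_i$ is at most $bs/R$.

\begin{proposition}\label{key}
For $p$ close to $\alpha$ we have
\begin{equation}\label{keyeq}
\|\psi_k\|_{p,s}\leq C\hat s^{\,-k}\quad(k>\beta,\ s\geq0),\qquad\|r_R\|_{p,s}\leq C(R/\hat s)^{\beta_p}\quad(s\leq t_1R).
\end{equation}
Moreover,
\begin{equation}\label{notthin}
\lim_{b\to\infty}\ \limsup_{s\geq1,\ s/R\to0}\ (R/s)^{-\beta_p}\big\|r_R\one\{\text{not $b$-thin}\}\big\|_{p,s}=0.
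\end{equation}
\end{proposition}
\paragraph{Proof:} We may assume $s\geq1$ and replace $Y(s)$ by the Poisson tessellation of $W$. An index is \emph{fixed} if its hyperplane carries a facet of $W$. All other indices, including $0$, are \emph{random}. A tuple of distinct indices with $i_1=0$ is \emph{admissible} if the normals of its fixed indices are linearly independent. By Proposition \ref{angle}, for almost all $(c,H)$ every admissible tuple of length at most $m$ has linearly independent normals.

A fixed index $i$ is \emph{inert} for $\bi$ if $u_i$ lies in the span of the fixed normals of $\bi$. Then $y_i$ is a constant $\gamma$ plus a linear function of $y_\bi$, where $\gamma$ and the coefficients belong to a finite set determined by $W$. So there is $\eps_0=\eps_0(W)\leq1$ with two properties. On the flats $\{y_\bi=\eps z\}$, for given $z$ with entries in $[-1,1]$, the sign of $y_i-\eps$ does not depend on $\eps\in(0,\eps_0]$. Also, $|y_i|\leq\eps$ on such a flat forces $\gamma=0$.

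\emph{Step 1: a pointwise bound.} Let $\eps\leq\eps_0/s$. For an admissible tuple $\bi$ of length $m+1$ and $\by\in[-\eps,\eps]^m$ put
\[
S_\bi(\by):=V_{d-m}\big(\{x\in c+\eps B:(y_{i_1},\ldots,y_{i_m})(x)=\by,\ |y_{i_{m+1}}(x)|\leq2m\eps/\nabla_m\}\big).
\]
We claim that, for a probability measure $\lambda_\eps$ that does not depend on $(c,H)$,
\begin{equation}\label{pointwise}
\Big|g(\eps)-\sum_{l=1}^mg_l\eps^l\Big|\leq CM\eps^m\int\sum_\bi\frac{S_\bi(\by)}{\nabla_1\cdots\nabla_m}\,\lambda_\eps(d\by).
\end{equation}
Consider first the sets $J$ containing an admissible tuple of length $m+1$. By Fubini's theorem they contribute together at most $M\sum_\bi\nabla_m^{-1}\int_{[-\eps,\eps]^m}S_\bi(\by)\,d\by$ to $|g(\eps)|$. They do not contribute to $g_1,\ldots,g_m$, since almost surely the hyperplanes of such a tuple have independent normals or no common point.

Any other $J$ consists of an admissible tuple of length $j\leq m$ and inert indices, and at most $2^{N(W)}$ sets $J$ share this tuple. Either $g_J$ vanishes on $(0,\eps_0]$ or (\ref{gJ}) applies. Fix $z$. For an admissible extension $\bi$ of the tuple by indices outside $J$, of length $q\leq m$, define $Q_\bi(\eps)$ as in (\ref{gJ}), with $z$ extended by entries $1$. Let $V_\bi(\eps)$ be its $(d-q)$-volume. As $\eps$ varies, the flat $\{y_\bi=\eps z\}$ moves with a constant velocity of length at most $q/\nabla_q$. Each inert constraint holds on all of the flat or nowhere on it, independently of $\eps\in(0,\eps_0]$.

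If $q<m$, every remaining constraint $i$ defines a half-space of the flat. Relative to the flat, its boundary moves with a constant speed at most $C/\nabla_{q+1}$, where $\nabla_{q+1}$ refers to $(\bi,i)$. The derivative of the volume of a polytope is the sum of its facet volumes times their normal speeds. Thus $V_\bi$ is Lipschitz on $(0,\eps_0]$, and almost everywhere
\[
V_\bi'=\sum_i\mu_{\bi,i}V_{(\bi,i)}\qquad\text{with constants }|\mu_{\bi,i}|\leq C/\nabla_{q+1}.
\]
Here identical moving half-spaces are counted once, and all $\mu_{\bi,i}$ are zero if $V_\bi\equiv0$. We apply this $m-j$ times and use Taylor's formula at $0+$ in (\ref{gJ}). It shows that $g_J(\eps)$ differs from its Taylor polynomial of degree $m$ by at most $CM\eps^m$ times an average, over $z$ and $\eps'\leq\eps$, of
\[
\sum_{\bi\text{ of length }m}\frac{|V_\bi(\eps')-V_\bi(0+)|}{\nabla_j\cdots\nabla_m}.
\]
Let $\eps',\eps''\in(0,\eps]$. If the motion of the flat carries $x\in Q_\bi(\eps')$ to a point outside $Q_\bi(\eps'')$, then $|y_i(x)|\leq2m\eps/\nabla_m$ for some $i$ with $(\bi,i)$ admissible. Hence
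\[
|V_\bi(\eps')-V_\bi(\eps'')|\leq\sum_i\big(S_{(\bi,i)}(\eps'z)+S_{(\bi,i)}(\eps''z)\big).
\]
Now let $\eps''\downarrow0$. Since $S_{(\bi,i)}$ is upper semicontinuous, (\ref{pointwise}) follows.

\emph{Step 2: moments.} Put $\eta:=\eps s$ and fix $\by$. The set defining $S_\bi$ has diameter at most $\omega(sc)/s$ and lies, within its flat, in a slab of width $C\eps/\nabla_{m+1}$. Therefore
\begin{equation}\label{Ssup}
S_\bi(\by)\leq C(\omega(sc)/s)^{d-m}\min(1,\eta/\nabla_{m+1}).
\end{equation}
Next, prescribe which positions of $\bi$ hold which facets of $W$. For $n\in\N$ and a function $\Gamma\geq0$ of the normals of $\bi$, we claim that
\begin{equation}\label{mecke}
\E\sum_c\int_{[c]}\omega(sc)^n\sum_\bi\Gamma\,S_\bi(\by)\,\Lambda(dH)\leq Cs^{m-1}\,\E\big[\Gamma\min(\nabla_m,\eta)\big],
\end{equation}
where on the right the normals are distributed as in Proposition \ref{angle}.

Write $S_\bi(\by)$ as an integral over $x\in W+B$. As $i_{m+1}$ is a facet of $c$, we may insert the factor $\omega(sc)^2(1+s|y_{i_{m+1}}(x)|)^{-2}\geq1$. By the Slivnyak--Mecke formula \cite[Cor.~3.2.3]{SW}, the Poisson hyperplanes in $\bi$ are added to the process and integrated with respect to $2s\,\cR(du)\,dh$. Whatever hyperplanes are added, (\ref{moments}) bounds the expected sum of $\omega(sc)^{n+2}$ over the cells within distance $1/s$ of $x$ by a constant. Now integrate over the offsets $h$ of the random indices among $i_1,\ldots,i_m$. By the coarea formula, this leaves at most $Cs^{m-1}\nabla_m$ times an integral over $x\in E_0\cap(W+B)$, where $E_0$ is the flat determined by the fixed indices among them. Finally, $i_{m+1}$ contributes a factor $C\min(1,\eta/\nabla_m)$. If it is random, this comes from the integral over its offset. If it is fixed, it comes from the integral over $x$, because $y_{i_{m+1}}$ has slope at least $1/C$ on $E_0$ by admissibility. This proves (\ref{mecke}).

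The sum in (\ref{pointwise}) has at most $N(c)^m$ terms. In its $p$-th power we bound $S_\bi^{p-1}$ by (\ref{Ssup}) and treat the remaining factor $S_\bi$ by (\ref{mecke}). With Minkowski's inequality and Proposition \ref{angle} we obtain
\begin{equation}\label{gp}
\Big\|g(\eps)-\sum_{l=1}^mg_l\eps^l\Big\|_{p,s}\leq C\rho^C\eps^ms^{m-d}\max(\E\Theta_\eta)^{1/p}\leq C\rho^Cs^{-d}\eta^{d-\beta_p},
\end{equation}
where the maximum is over the finitely many prescriptions.

\emph{Step 3: conclusion.} Use (\ref{gp}) and (\ref{gtriv}) with $\eps=n\eps_0/(ms)$, $n=1,\ldots,m$, and solve for the coefficients. This gives $\|g_l\|_{p,s}\leq C\rho^Cs^{l-d}$ for $l\leq m$, and hence the bound on $\psi_k$. Now take $\eps=\rho/R$. If $\eps>\eps_0/s$, then $\eps_0<\eta\leq t_1\rho$, and the last bound in (\ref{gp}) still holds, by (\ref{gtriv}) and the bound on $g_l$. Integration with respect to $\nu_t$ gives the bound on $r_R$.

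If $S_\bi(\by)>0$, then $|y_0|,|y_{i_2}|\leq C\eps$ at some point of $c$. Suppose that $b\geq C\rho$ and that $(c,H)$ is not $b$-thin. Then only tuples with $\nabla_2>(b/\rho)\eta$ occur in (\ref{pointwise}). So, for fixed $Z$ and small $s/R$, Proposition \ref{angle} improves (\ref{gp}) on these pairs by the factor $(\rho/b)^{\iota/p}$. Dominated convergence with respect to $\nu_t$ yields (\ref{notthin}).\hfill$\Box$

\medskip
It remains to account for the time shift $s/R$ in (\ref{repr}). Define
\[
\Delta_k(s,c,H)=\Delta^{\phi,t}_k(s,c,H):=\sum_{n=0}^{d-1-k}\frac{(-s)^n}{n!}\,\psi_{k+n}^{L^n\phi,t}(c,H),
\]
and note that $\Delta_k(s/R,Rc,RH)=R^k\Delta_k(s,c,H)$.

\begin{corollary}\label{shift}
Let $p$ be close to $\alpha$. Then $\|\Delta_k(s)\|_{p,s}\leq C\hat s^{\,-k}$ for $k>\beta$, and for $s\leq Rt$,
\[
\Big\|DP_{t-s/R}\phi(Rc,RH)-\sum_{\beta<k<d}R^k\Delta_k(s)-r_R\Big\|_{p,s}\leq C(R/\hat s)^{\lfloor\beta\rfloor}.
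\]
\end{corollary}
\paragraph{Proof:} The first bound is immediate from (\ref{keyeq}). For $s\geq Rt/2$, each term in the second has bounded norm by (\ref{omega}) and (\ref{keyeq}). For $s<Rt/2$ we use Taylor's formula
\[
P_{t-s/R}\phi=\sum_{n<d}\frac{(-s/R)^n}{n!}P_tL^n\phi+\frac{(-s/R)^d}{(d-1)!}\int_0^1(1-x)^{d-1}P_{t-xs/R}L^d\phi\,dx
\]
and apply (\ref{keyeq}) to each $L^n\phi$. The integral contributes $O(s/R)$. The terms $R^{l-n}s^n\psi_l^{L^n\phi,t}$ with $l-n>\beta$ make up $\sum_kR^k\Delta_k$. Those with $l-n<\beta<l$ have norm $O((R/\hat s)^{l-n})$. The remainders with $n\geq1$ have norm $O((R/\hat s)^{\beta_p-n})$.\hfill$\Box$

\section{Asymptotics of Thin Cuts}\label{sec4}

By (\ref{notthin}), the remainder is carried by cuts that nearly coincide with a facet. We now describe these cuts through the normalized remainder $U_\eta:=\eta^{d-1}r_{1/\eta}$. For a unit vector $u$ and $a\in\R$ put
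\[
\sigma_u(a):=\int\int_\R D\phi\big(Z\cap\{\langle\cdot,u\rangle\leq z\},\{\langle\cdot,u\rangle=z-a\}\big)\,dz\,\nu_t(dZ).
\]
This is the mean effect, per unit area, of cutting a half-space at depth $a$. It vanishes for $a\leq0$ and has a limit $\sigma_u(\infty)$.

Let $F\subset\{y_F=0\}$ be a facet of $c$ with outer normal $u=u_F$, and let $x_c$ be the centroid of $c$. We parametrize the hyperplanes near $F$ by
\[
H_\eta(a):=\{y_F=\eta a\},\qquad a(x)=a_0+\langle x-x_c,v\rangle,\quad a_0\in\R,\ v\in u^\perp.
\]
The affine function $a$ is called \emph{regular} if it vanishes at no vertex of $F$.

\begin{proposition}\label{thin}
Let $\phi$ be tame and continuous in the Hausdorff metric, and let $a$ be regular. Then $w(\lambda):=\int_F\sigma_u(a(x)/\lambda)\,dx$ has an asymptotic expansion $\sum_lw_l\lambda^l$ as $\lambda\downarrow0$, and
\[
U_\eta(c,H_\eta(a'))\to U(F,a):=w(1)-w_0-\ldots-w_{m-1}\qquad\text{as }\eta\to0,\ a'\to a.
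\]
If $a'=a$ is constant, then continuity of $\phi$ is not needed, and
\begin{equation}\label{const}
U(F,a)=V_{d-1}(F)\,(\sigma_u(a)-\sigma_u(\infty))\,\one\{a>0\}.
\end{equation}
\end{proposition}
\paragraph{Proof:} Fix $Z$ and $\lambda\in(0,1]$, put $R:=1/(\lambda\eta)$, and let $g$ belong to $(c,H_\eta(a'))$. In (\ref{g}) substitute $x=x'-zu/R$ with $y_F(x')=0$. The integrand is supported by a bounded set of pairs $(x',z)$. For small $\eta$, the set $Z\cap R(c-x)$ is empty if $x'\notin F$, and it equals $Z\cap\{\langle\cdot,u\rangle\leq z\}$ if $x'$ is in the relative interior of $F$. The hyperplane $R(H_\eta(a')-x)$ converges to $\{\langle\cdot,u\rangle=z-a(x')/\lambda\}$, and it equals this hyperplane if $a'=a$ is constant. By dominated convergence, $R\,g(\rho/R)$ tends to a limit $w_Z(\lambda)$ with $|w_Z|\leq C_c\rho^C$ and $\int w_Z\,\nu_t(dZ)=w$.

Since $a$ is regular, the vertices of $c$ have distance at least a constant times $\eta$ from $H_\eta(a')$. By Proposition \ref{poly} there is $\lambda_0>0$, independent of $\eta$ and $Z$, such that
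\[
R\,g(\rho/R)=\sum_{l=1}^d\rho^lg_l\eta^{l-1}\lambda^{l-1}\qquad\text{for }\lambda\leq\lambda_0/\rho,
\]
with coefficients bounded by a fixed polynomial in $\rho$. These polynomials in $\lambda$ converge pointwise, so their coefficients converge. Integration over $Z$ gives the expansion of $w$ and shows that $\eta^{l-1}\psi_{d-l}(c,H_\eta(a'))\to w_{l-1}$. For $\lambda=1$ it gives $\eta^{d-1}DP_t\phi(c/\eta,H_\eta(a')/\eta)\to w(1)$. This is the asserted convergence. For constant $a>0$ each $w_Z$ is constant near $0$, and (\ref{const}) follows.\hfill$\Box$

\medskip
To count thin cuts we use the following regularity condition.
\begin{itemize}
\item[(T)] For $\cR$-almost all $u$, the measures $\eta^{-\delta}\cR(\{(u+\eta v)/|u+\eta v|:v\in\cdot\,\})$ on $u^\perp$ converge vaguely to a measure $\cT_u$ as $\eta\to0$. If $\delta>0$, then $\phi$ is continuous.
\end{itemize}
For $\delta=0$ this always holds, and $\cT_u$ is the mass $\cR(\{u\})$ at the origin. If $\cR$ has a bounded density on a compact $\delta$-dimensional $C^1$-submanifold of the sphere, then (F) holds and $\cT_u$ is a multiple of Lebesgue measure on the tangent space.

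For functions $f$ with $f(0)=0$ put
\begin{align*}
\ell_{s,\eta}(f)&:=s^{-d}\eta^{-1-\delta}\sum_{c\in Y(s)}\int_{[sc]}f(U_\eta(sc,H))\,\Lambda(dH),\\
\ell(f)&:=2V_d(W)\int\sum_{F\text{ facet of }c}\int_{u_F^\perp}\int_\R f(U(F,a))\,da_0\,\cT_{u_F}(dv)\,\nu_1(dc).
\end{align*}
For $\eta=s/R$ we have $U_\eta(sc,sH)=\eta^{d-1}r_R(c,H)$. So (\ref{keyeq}) says that
\begin{equation}\label{ellp}
\E\,\ell_{s,\eta}(|y|^p)\leq C\qquad\text{for }\eta\leq1\leq s\text{ and }p\text{ close to }\alpha.
\end{equation}

\begin{proposition}\label{count}
Assume (T), and let $f$ be continuous with $|f(y)|\leq C|y|^\alpha$. Then $\ell(|f|)<\infty$, and $\ell_{s,\eta}(f)\to\ell(f)$ in $L^1$ as $s\to\infty$ and $\eta\to0$.
\end{proposition}
\paragraph{Proof:} Suppose first that $f\geq0$ has compact support in $\R\setminus\{0\}$. Let $\chi$ be continuous, non-increasing and compactly supported on $[0,\infty)$, with $\chi=1$ on $[0,2]$. Put
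\[
\chi_b(c,H):=\max_F\chi\Big(\frac{|a_0|+|v|}{b\,\omega(c)}\Big),\qquad G_\eta(c):=\eta^{-1-\delta}\int\chi_b(c,H)f(U_\eta(c,H))\,\Lambda(dH),
\]
where $H=H_\eta(a)$ relative to the facet $F$. If $(c,H)$ is $b$-thin and $\eta=s/R$ is small, then $\chi_b(sc,sH)=1$. By (\ref{notthin}), the $L^1$-distance between $\ell_{s,\eta}(f)$ and $s^{-d}\sum_{c\in Y(s)}G_\eta(sc)$ is therefore asymptotically as small as we please, provided that $b$ is large.

By (F), $G_\eta\leq C_b\,\omega^{2+\delta}$. For $\nu_1$-almost all $c$, the convergence in (T) holds at every facet normal. In the coordinates $(a_0,v)$ the measure $\eta^{-1-\delta}\Lambda$ then converges vaguely to $2\,da_0\,\cT_{u_F}(dv)$, under which almost all $a$ are regular. For small $\eta$, different facets contribute disjoint sets of hyperplanes. Hence, by Proposition \ref{thin},
\[
G_\eta(c)\to G(c):=2\sum_F\int\int\chi\Big(\frac{|a_0|+|v|}{b\,\omega(c)}\Big)f(U(F,a))\,da_0\,\cT_{u_F}(dv).
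\]
If $\delta=0$, the hyperplanes with $v\neq0$ have vanishing mass, so only constant $a$ are needed. We put $G:=0$ on the exceptional cells. By (\ref{campbell}) for the interior cells and (\ref{moments}) for those hitting $\partial W$,
\[
s^{-d}\,\E\sum_{c\in Y(s)}|G_\eta-G|(sc)\leq V_d(W)\int|G_\eta-G|\,d\nu_1+C_b/s\to0.
\]
Now apply Proposition \ref{lln} to $G$ and let $b\to\infty$. This proves the claim for our special $f$, and shows that $\ell$ also satisfies (\ref{ellp}). For general $f$, small and large values of $|y|$ are controlled by (\ref{ellp}) with $p<\alpha$ and $p>\alpha$, respectively.\hfill$\Box$

\section{Stable and Gaussian Limit Theory}\label{sec5}

We are now in a position to state the main result. Define the coefficients and the error by
\[
\xi_k(t)=\xi_k^\phi(t):=I(\Delta_k^{\phi,t}),\qquad\cE_R(t)=\cE_R^\phi(t):=\bar X_R^\phi(t)-\sum_{\max(\beta,d/2)<k<d}R^k\xi_k(t).
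\]
Since $g_1=\lim_{\eps\to0}g(\eps)/\eps$, we have $\psi_{d-1}(c,H)=\sigma_{u_0}(\infty)V_{d-1}(c\cap H)$. So the leading coefficient $\xi_{d-1}(t)$ is the limit of the centred total area of the maximal polytopes, weighted according to their directions. The normalization of the error is
\[
n_R:=\begin{cases}
R^\beta&\text{if }\delta<d-3,\\
R^{d/2}\sqrt{\log R}&\text{if }\delta=d-3,\text{ or if }\delta>d-3\text{ and $d$ is even},\\
R^{d/2}&\text{if }\delta>d-3\text{ and $d$ is odd}.
\end{cases}
\]
We also write $\langle K\rangle_s:=V_d(W)\int\int_{[c]}K(c,H)^2\,\Lambda(dH)\,\nu_s(dc)$.

\begin{theorem}\label{main}
Let $\phi$ be tame and let (F) hold. If $\delta\leq d-3$, suppose that $\beta\notin\N$. Then the $\xi_k$ exist as continuous centred processes, and $\cE_R/n_R$ is tight in the Skorokhod space $\mathcal D[t_0,t_1]$ as $R\to\infty$.

If in addition $\delta>d-3$ or (T) holds, then $\cE_R/n_R$ converges in law to a continuous centred process $\cE$. The convergence is joint for finitely many $\phi$ and joint with the $\xi_k$, and $\cE$ is independent of the $\xi_k$. The limit is as follows.
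\begin{itemize}
\item[(a)] If $\delta<d-3$, then $\cE$ is $\alpha$-stable. The L\'evy measure of $\cE(t)$ has density $C_\pm|z|^{-1-\alpha}$ on $\{\pm z>0\}$, where $C_\pm=\ell(y_\pm^\alpha)/(d-1)$ and $y_\pm:=\max(\pm y,0)$.
\item[(b)] If $\delta=d-3$, then $\cE$ is Gaussian and $\Var\cE(t)=\frac d{2(d-1)}\,\ell(y^2)$.
\item[(c)] If $\delta>d-3$, then $\cE$ is Gaussian. For even $d$ we have $\Var\cE(t)=\langle\Delta_{d/2}(1)\rangle_1$, and for odd $d$,
\[
\Var\cE(t)=\int_0^\infty\langle\kappa(s)\rangle_s\,ds,\qquad\kappa(s):=\one\{s\leq t\}DP_{t-s}\phi-\sum_{d/2<k<d}\Delta_k(s).
\]
\end{itemize}
\end{theorem}

For $\delta=0$ both (F) and (T) are automatic, and $\beta=d-2+2/(d+1)$ is not an integer. Together with Theorem \ref{sharp} below, this gives a result without any assumption on the directions.

\begin{corollary}\label{all}
Let $\cR$ be arbitrary and let $\phi$ be tame. If $d\geq4$, then
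\[
R^{-d(d-1)/(d+1)}\big(\bar X_R^\phi-R^{d-1}\xi_{d-1}\big)
\]
converges in law to a stable process of index $(d+1)/(d-1)$. If $d=3$, then $(R^3\log R)^{-1/2}(\bar X_R^\phi-R^2\xi_2)$ converges to a Gaussian process. In both cases the limit is non-zero for some $\phi$ if and only if $\cR$ has an atom.
\end{corollary}

The following informal picture explains the exponents.
\begin{itemize}
\item The coefficients $\xi_k$ are created by the first cuts, at times $s$ of order $1$.
\item Up to time $s$ there are about $s^d$ cuts. A fraction $(s/R)^{1+\delta}$ of them is thin, and each thin cut causes an error of order $(R/s)^{d-1}$. The first thin cuts appear around the time
\[
T:=R^{(1+\delta)/(d+1+\delta)}
\]
and cause errors of order $(R/T)^{d-1}=R^\beta$.
\item The cuts at times of order $R$ produce Gaussian noise of order $R^{d/2}$. It dominates the thin cuts exactly when $\delta>d-3$.
\end{itemize}

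\paragraph{Proof of Theorem \ref{main}:} In case (c) we decrease $\delta$ so that $(d-1)/2<\beta<d/2$, which changes neither $\xi_k$ nor $\cE_R$. Then Subsection \ref{sec32} applies in all cases. Below, $p$ is always close to $\alpha$.

The existence of $\xi_k(t)$ follows from Corollary \ref{shift} and (\ref{bdg}), used with the exponent $\min(\alpha,2)$. By (\ref{psit}) we may choose versions with
\begin{equation}\label{xit}
\xi_k^\phi(t)-\xi_k^\phi(t_0)=\int_{t_0}^t\xi_k^{L\phi}(t')\,dt',
\end{equation}
and these are continuous. We first treat a single pair $(\phi,t)$.

\emph{Cases (a) and (b).} Put $K_R:=\one\{s\leq R\}R^{-\beta}r_R$. By (\ref{repr}) we have $\cE_R(t)=R^\beta I(K_R)+I(K_R')$, where, by Corollary \ref{shift}, $\|K'_R(s)\|_{p,s}$ is at most $C(R/\hat s)^{\lfloor\beta\rfloor}$ for $s\leq R$ and at most $C(R/s)^{\lceil\beta\rceil}$ for $s>R$. Since $p\lfloor\beta\rfloor<d<p\lceil\beta\rceil$, we get $\E A(|K_R'|^p)=O(R^d)$. Taking $\alpha<p\leq2$ in (a) and $p=2$ in (b), we see that $I(K_R')/n_R\to0$ in $L^p$.

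For the main term, (\ref{keyeq}) and the definition of $\ell_{s,\eta}$ give
\begin{gather}
\hat s^{\,d-1}\|K_R(s)\|_{p,s}^p\leq\frac C{\hat s}\Big(\frac{\hat s}T\Big)^{(d-1)(\alpha-p)},\label{KR}\\
A(f(K_R))=\int_0^R\Big(\frac sT\Big)^{d+1+\delta}\ell_{s,s/R}\big(f((T/s)^{d-1}y)\big)\,\frac{ds}s.\label{AKR}
\end{gather}

In case (a) we use (\ref{KR}) with $p<\alpha$ for $s\leq T$ and with $\alpha<p\leq2$ for $s>T$. This shows that $I(K_R)$ is bounded in $L^p$ for $p<\alpha$, and that $\E A_r(|K_R|)\to0$. As $|f_0(y)|\leq C|y|^p$ for $1\leq p\leq2$, it also shows that the times outside $[T/b,bT]$ contribute to $A(f_0(\theta K_R))$ an amount which is small in $L^1$ for large $b$, uniformly in $R$. Under (T), substitute $s=xT$ in (\ref{AKR}). Proposition \ref{count} and (\ref{ellp}) yield, for $\theta\in\R$,
\begin{align*}
A(f_0(\theta K_R))&\to\int_0^\infty x^{d+\delta}\,\ell\big(f_0(\theta x^{1-d}y)\big)\,dx\\
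&=\int_0^\infty\big(C_+f_0(\theta z)+C_-f_0(-\theta z)\big)z^{-1-\alpha}\,dz
\end{align*}
in $L^1$, where we have substituted $z=x^{1-d}|y|$. Proposition \ref{crit} gives the stable limit.

In case (b) we have $\alpha=2$. By (\ref{KR}) with $p<2$, the variable $I_T(K_R)$ is bounded in $L^p$ and so is negligible against $\sqrt{\log R}$. Put $\tilde K_R:=\one\{s>T\}K_R/\sqrt{\log R}$. By (\ref{KR}), $\E A(\tilde K_R^2)\leq C$ and $\E A(|\tilde K_R|^p)\to0$ for $p>2$. Under (T), substitute $s=R^x$ in (\ref{AKR}). Proposition \ref{count} and (\ref{ellp}) give
\[
A(\tilde K_R^2)=\int_{(d-2)/(2d-2)}^1\ell_{R^x,R^{x-1}}(y^2)\,dx\to\frac d{2(d-1)}\,\ell(y^2)
\]
in $L^1$, and Proposition \ref{crit} applies.

\emph{Case (c).} Choose $2<p<\alpha$, so that $p\beta_p<d$. For odd $d$ we have $\cE_R(t)=I(\kappa_R)$ with $\kappa_R(s,c,H):=\kappa(s/R,Rc,RH)$. By (\ref{keyeq}) and Corollary \ref{shift}, $\|\kappa_R(s)\|_{p,s}$ is at most $C(R/\hat s)^{\beta_p}$ for $s\leq R$ and at most $C(R/s)^{(d+1)/2}$ for $s>R$. Hence $\E A(\kappa_R^2)$ and $\E A(|\kappa_R|^p)$ are $O(R^d)$. Moreover,
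\[
R^{-d}A(\kappa_R^2)=\int_0^\infty R^{-d}X_R^{\phi_s}(s)\,ds,\qquad\phi_s(c):=\int_{[c]}\kappa(s,c,H)^2\,\Lambda(dH).
\]
By H\"older's inequality, Proposition \ref{lln} applies to $\phi_s$ with $1<q<p/2$. So the integrand tends to $\langle\kappa(s)\rangle_s$ in $L^1$. Its mean is bounded by the integrable function $C\min(s^{d-1-2\beta_p},s^{-2})$. Proposition \ref{crit} gives the assertion.

For even $d$, the same norm bounds hold once $\one\{s\leq1\}\Delta_{d/2}(s)$ is subtracted from $\kappa$. Thus $\cE_R(t)-R^{d/2}I_R(\Delta_{d/2})$ is $O(R^{d/2})$ in $L^2$. We have $\E A(|\Delta_{d/2}|^p)<\infty$ and, by homogeneity and Proposition \ref{lln},
\[
\frac{A_R(\Delta_{d/2}^2)}{\log R}=\frac1{\log R}\int_0^Rs^{-d}\sum_{c\in Y(s)}\int_{[sc]}\Delta_{d/2}(1,sc,H)^2\,\Lambda(dH)\,\frac{ds}s\to\langle\Delta_{d/2}(1)\rangle_1
\]
in $L^1$. Again Proposition \ref{crit} applies.

\emph{Joint convergence and tightness.} The above arguments, including Proposition \ref{count}, apply unchanged to linear combinations of the kernels belonging to finitely many pairs $(\phi,t)$. By the Cram\'er--Wold device the finite-dimensional distributions converge. The limits are jointly Gaussian or jointly $\alpha$-stable, since all linear combinations are centred and of that type. The factor $\zeta$ in Proposition \ref{crit} gives the joint convergence with the $\xi_k$ and the independence.

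By (\ref{xit}) and the definition of $L$,
\[
\cE_R^\phi(t)=\cE_R^\phi(t_0)+\int_{t_0}^t\cE_R^{L\phi}(t')\,dt'+I\big(\one\{Rt_0<s\leq Rt\}D\phi(Rc,RH)\big).
\]
Our estimates show, without (T), that $\cE_R^{\phi}(t')/n_R$ and $\cE_R^{L\phi}(t')/n_R$ are bounded in some $L^q$, $q>1$, uniformly in $t'$. So the first two terms, divided by $n_R$, are tight in $\mathcal C[t_0,t_1]$ by H\"older's inequality. The last term, divided by $R^{d/2}$, is a martingale in $t$. By Proposition \ref{lln} its predictable quadratic variation converges to a continuous deterministic function. By (\ref{omega}) the expected sum of the third absolute powers of its jumps is $O(R^{-d/2})$. It thus converges to a continuous process, by the martingale functional central limit theorem \cite[Sec.~VIII.3]{JS}. Hence $\cE_R/n_R$ is tight, with continuous limit points.\hfill$\Box$

\medskip
The sum of the squared cell volumes shows that the exponent $\beta$, and with it the threshold $d-3$, cannot be improved.

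\begin{theorem}\label{sharp}
Let (F) hold with $\delta\leq d-3$ and $\beta\notin\N$, and let $\phi=V_d^2$.
\begin{itemize}
\item[(a)] If (T) holds and $\cT_u\neq0$ on a set of positive $\cR$-measure, then $\cE(t)$ is non-degenerate for every $t$.
\item[(b)] Let $\delta<d-3$, and suppose that $\cR(u+rB)\geq r^\delta/C$ for all $r\leq1$ and all $u$ in the support of $\cR$. Then $R^{-\beta}\cE_R(t)$ does not tend to zero in probability along any sequence $R\to\infty$.
\end{itemize}
\end{theorem}
\paragraph{Proof:} We have $D\phi(c,H)=-2V_d(c^+)V_d(c^-)$, whence $\sigma_u(0+)=0>\sigma_u(\infty)$. By (\ref{const}), $U(F,a)>0$ for small constants $a>0$. By Proposition \ref{thin}, $U(F,\cdot)$ is bounded away from zero on a neighbourhood of such an $a$, and so is $U_\eta(c,H_\eta(\cdot))$ for all small $\eta$. As a scaling limit, $\cT_u$ is homogeneous. If it is non-zero, it therefore charges every neighbourhood of the origin. Thus $\ell(y_+^\alpha)>0$, which proves (a).

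In (b), the hyperplanes in this neighbourhood have $\Lambda$-measure at least a constant times $\eta^{1+\delta}$. So, for some $\eps_1>0$, the polytopes $c$ with
\[
\Lambda(|U_\eta(c,\cdot)|\geq\eps_1)\geq\eps_1\eta^{1+\delta}\qquad\text{for all }\eta\leq\eps_1
\]
form a set of positive $\nu_1$-measure. Apply Proposition \ref{lln} to its indicator and use (\ref{AKR}) for $T\leq s\leq2T$. We find $\eps_2>0$ such that $A(\one\{|K_R|\geq\eps_2\})\geq\eps_2$ with probability tending to one. Hence the martingale $I_r(K_R)$ has a jump of size at least $\eps_2$ with probability at least $1-e^{-\eps_2}-o(1)$. If $R^{-\beta}\cE_R(t)$ tended to zero in probability, then $I(K_R)$, being bounded in $L^p$ for some $p>1$, would tend to zero in $L^1$. By Doob's inequality the whole martingale would then tend to zero uniformly in probability, a contradiction.\hfill$\Box$

\medskip
Measures as in (b) exist for every $\delta<d-3$, for instance on finite sets or self-similar Cantor sets. We finally return to additive functionals, for which thin cuts play no role.

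\begin{corollary}\label{val}
If $\phi$ is a continuous translation-invariant valuation on convex bodies, then the conclusions of Theorem \ref{main} for $\delta>d-3$ hold for every $\cR$ and every convex body $W$ with interior points.
\end{corollary}
\paragraph{Proof:} Section \ref{sec2} remains valid for convex bodies if we put $N\equiv1$. By McMullen's theorem, $\phi$ is a sum of homogeneous valuations of degrees $0,\ldots,d$, and by Hadwiger's theorem the last one is a multiple of $V_d$, see \cite[Secs.~6.3, 6.4]{Sch}. Since $D\phi(c,H)=\phi(c\cap H)$ for almost all $H$, the operator $L$ acts on such valuations, raises the degree by one and annihilates $V_d$. So $P_t\phi=e^{tL}\phi$ is a finite sum, and $\psi_k(c,H)$ is the value of its $k$-homogeneous part at $c\cap H$. The expansion $DP_t\phi(Rc,RH)=\sum_kR^k\psi_k$ is exact, and $|\psi_k|\leq C(\diam c)^k$. By (\ref{omega}), the bounds (\ref{keyeq}) hold with $(d-1)/2<\beta<d/2$, whatever $\cR$ is. The proof of case (c) uses (F) only through these bounds.\hfill$\Box$

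\begin{remark}\rm
For $\phi=V_j$, $0\leq j<d$, the variable $X_R^\phi(t)-V_j(RW)$ is the cumulative intrinsic volume of the maximal polytopes. Here $\bar X_R^\phi(t)=\sum_{k=j}^{d-1}R^kI_{Rt}(\Delta_k)$ exactly, with
\[
\Delta_k(s,c,H)=\frac{t^{k-j}}{(k-j)!}\,(e^{-sL}L^{k-j}V_j)(c\cap H).
\]
By (\ref{bdg}), the terms with $k<d-1$ are $o(R^{d-1})$ in $L^2$, uniformly for $0\leq t\leq t_1$. In the isotropic case Crofton's formula reads $LV_j=\gamma_{j+1}V_{j+1}$, with the constants $\gamma_j$ of \cite{ST}. The term $k=d-1$ then gives \cite[Thm.~3]{ST}, including its time range down to $\log R/R$.

For every $\cR$ and $W$, each $\xi_k(t)$ with $k\geq j$ is non-Gaussian. Indeed, $W$ is uncut at time $r$ with probability $e^{-r\Lambda([W])}$, and on this event $\E(\xi_k(t)|\cF_r)$ is a polynomial in $r$ of degree $d-k$. So the $L^r$-norm of $\xi_k(t)$ grows at least like $r^{d-k}$, whereas for a Gaussian variable it grows like $\sqrt r$.
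\end{remark}

Two questions are not settled here. If $0<\delta\leq d-3$ and $\beta$ is an integer, Theorem \ref{main} with a slightly smaller $\delta$ shows that $\cE_R$ is of order at most $R^{\beta+\eps}$ for every $\eps>0$, but we have not determined the exact order. Also, non-additive functionals are treated only in polytopal windows.

\begin{thebibliography}{99}\small

\bibitem{DH}
C.B.C. Dean, E. Horton, Functional central limit theorems for non-local branching Markov processes, arXiv:2502.19382 (2025).

\bibitem{IKM}
A. Iksanov, K. Kolesko, M. Meiners, Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes, Ann. Probab. \textbf{52} (2024), arXiv:2109.00867.

\bibitem{JS}
J. Jacod, A.N. Shiryaev, Limit Theorems for Stochastic Processes, second ed., Springer (2003).

\bibitem{JN}
S. Janson, R. Neininger, The size of random fragmentation trees, Probab. Theory Related Fields \textbf{142} (2008) 399--442.

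\bibitem{MN}
S. Mart\'inez, W. Nagel, STIT tessellations -- ergodic limit theorems and bounds for the speed of convergence, arXiv:1609.01138 (2016).

\bibitem{Mu}
N. M\"uller, Central limit theorem analogues for multicolour urn models, arXiv:1604.02964 (2016).

\bibitem{NW}
W. Nagel, V. Weiss, Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration, Adv. Appl. Probab. \textbf{37} (2005) 859--883.

\bibitem{RT}
D.M. Roy, Y.W. Teh, The Mondrian process, Advances in Neural Information Processing Systems \textbf{21} (2009) 1377--1384.

\bibitem{Sch}
R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second ed., Cambridge University Press (2014).

\bibitem{SW}
R. Schneider, W. Weil, Stochastic and Integral Geometry, Springer (2008).

\bibitem{ST}
T. Schreiber, C. Th\"ale, Intrinsic volumes of the maximal polytope process in higher dimensional STIT tessellations, Stochastic Process. Appl. \textbf{121} (2011) 989--1012, arXiv:1006.5338.

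\bibitem{STS}
T. Schreiber, C. Th\"ale, Second-order theory for iteration stable tessellations, Probab. Math. Statist. \textbf{32} (2012) 281--300.

\bibitem{STG}
T. Schreiber, C. Th\"ale, Geometry of iteration stable tessellations: connection with Poisson hyperplanes, Bernoulli \textbf{19} (2013) 1637--1654.

\bibitem{STL}
T. Schreiber, C. Th\"ale, Limit theorems for iteration stable tessellations, Ann. Probab. \textbf{41} (2013) 2261--2278.

\bibitem{Weil}
W. Weil, Integral geometry of translation invariant functionals, I: The polytopal case, arXiv:1310.2458 (2013).

\end{thebibliography}
\end{document}
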